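\documentclass[screen,nonacm]{acmart}
\usepackage[UKenglish]{babel}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{observation}{Observation}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\good}{\mathcal{G}}
\DeclareMathOperator{\gain}{gain}

\begin{document}
\title{Testing Matroids and Gross Substitutes via Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies how many queries are needed to check that an oracle describes
a matroid or a gross substitutes valuation on $n$ elements, when an
$\varepsilon$-fraction of its answers may be disregarded. Seshadhri and Vondr\'ak
asked whether matroids admit efficient tests of this kind. Testing submodularity
was recently shown to be hard, but hardness does not pass from a class to its
subclasses.

We show that there are no efficient tests, even with adaptivity and two-sided
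error. For a constant $\varepsilon$, every class that contains the matroid rank
functions and consists of monotone submodular functions requires
$2^{\Omega(n^{1/10}/\log n)}$ queries. This includes gross substitutes
valuations. Testing an independence oracle requires $n^{\Omega(\log n)}$ queries
for a constant $\varepsilon$, and $2^{n^{\Omega(1)}}$ queries for
$\varepsilon=\Theta(1/n)$. The proofs hide exponentially many local gadgets in a
fixed matroid.
\end{abstract}

\maketitle

\section{Introduction}
Matroids and gross substitutes valuations can take exponentially many bits to
write down, so algorithms usually see them through an oracle. A matroid algorithm
asks for the rank of a set, or whether it is independent. An auctioneer asks a
bidder for the value of a bundle. Guarantees such as the optimality of the greedy
algorithm, or the existence of market-clearing prices~\cite{KC}, rest on the
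assumption that the answers come from an object of the promised kind.

One wrong answer can violate this assumption, so it cannot be verified exactly
without reading almost everything. Property testing~\cite{GGR} asks for less: to
accept every valid oracle, and to reject those that must be changed on more than
an $\varepsilon$-fraction of all sets to become valid. Seshadhri and
Vondr\'ak~\cite{SV} studied this problem for submodular functions, and asked
whether matroid rank functions and independence oracles can be tested
efficiently. Palit and Yoshida~\cite{PY} have since shown that submodularity
requires $2^{\Omega(\sqrt n)}$ queries. This does not decide the question for
matroids or for gross substitutes. These classes are far more rigid, and rigidity
can make testing easy, as it does for additive functions.

In this paper we show that neither class can be tested with polynomially many
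queries.

\subsection{Our Contributions}
Our main result is Theorem~\ref{thm:rank}. We give two distributions on set
functions that $2^{\Omega(n^{1/10}/\log n)}$ queries cannot tell apart. With high
probability, the first produces the rank function of a matroid, and the second
produces a function at constant distance from \emph{every} monotone submodular
function. The lower bound therefore holds for all classes between these two,
including matroid rank functions and gross substitutes valuations. For
independence oracles, Theorem~\ref{thm:independence} gives a lower bound of
$n^{\Omega(\log n)}$ at constant distance, and Corollary~\ref{cor:small} gives
$2^{\Omega(n^{1/20}/\log n)}$ at distance $\Theta(1/n)$. To our knowledge, no
superpolynomial lower bound was known for testing matroids or gross substitutes.
We do not claim that the exponents are optimal.

Our construction resembles the \emph{island gadget} with which Goldberg, Lock and
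Marmolejo-Coss\'io~\cite{GLM} prove lower bounds for learning strong substitutes
demand. Their gadget alters the oracle only in a small region, a fixed background
keeps the instance valid wherever the gadget is placed, and so an algorithm has
to search for it. We borrow the name for a different gadget. Our island makes
one element dependent as soon as $t$ specified blocks of elements are well
filled, and it is noticed by about a $2^{-t}$ fraction of all sets.

A single island cannot make an oracle far from valid. We therefore place about
$2^t$ of them, and let validity depend on their arrangement.
Section~\ref{sec:matroids} shows that \emph{scattered} islands define a matroid.
In the other arrangement, the islands are \emph{clustered} into groups that are
drawn from a common small set of blocks. Filling these few blocks would then span
many independent elements, which no matroid allows. Section~\ref{sec:probes}
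shows that the arrangements look the same until two islands of one group have
been found. Section~\ref{sec:lower} shows that the contradiction survives any
small set of corrections, and derives the lower bounds.

\subsection{Related Work}
The question of testing submodularity goes back to Parnas, Ron and
Rubinfeld~\cite{PRR}. For real-valued set functions and constant $\varepsilon$,
the tester of~\cite{SV} makes $2^{O(\sqrt n\log n)}$ queries, and the lower bound
of~\cite{PY} nearly matches it. That theorem is the closest earlier result. It
has a better exponent than ours, but it concerns the class of all submodular
functions, and we do not use it. Efficient testers are known when the range is a
bounded set of integers~\cite{RY}, and when Hamming distance is replaced by
$\ell_p$ distance for functions with values in $[0,1]$~\cite{BB}. Coverage
functions are treated in~\cite{CH}. The classical oracle lower bounds for
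properties of matroids~\cite{JK} use instances that differ on very few sets, so
they say nothing about testing.

Several of our ingredients are borrowed. The rank function in
Section~\ref{sec:matroids} is a variant of the truncated matroids of Balcan and
Harvey~\cite{BH}, and in our `thin' regime it is essentially one of theirs.
Replacing elements by blocks is Helgason's way of turning polymatroids into
matroids~\cite{Hel}. Scattered islands form a random DNF in the manner of
Talagrand~\cite{Tal}, and such formulas were used for lower bounds on adaptive
testers in~\cite{BelB}. Birthday arguments like that of Lemma~\ref{lem:hide} are
standard in property testing~\cite{GR}. The new ingredients are the obstruction
created by clustering, the proof that it is robust, and a procedure that computes
ranks while seeing few islands.

\section{Preliminaries}
We write $[k]=\{1,\ldots,k\}$, and $X+e$ and $X-e$ for adding and removing an
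element. The logarithm $\log$ is to base~2. For a family $\bad$ of subsets of a
ground set $E$, let $\mu(\bad)=|\bad|/2^{|E|}$. Besides the inequalities of
Markov, Chernoff and Hoeffding, we use the following bound. If the probabilities
of some independent events sum to $\nu$, then at least $j$ of them occur with
probability at most $\nu^j/j!\le(e\nu/j)^j$.

\subsection{Matroids and Gross Substitutes}
A function $u\colon 2^E\to\mathbb{R}$ is \emph{monotone} if $u(X)\le u(X')$
whenever $X\subseteq X'$. It is \emph{submodular} if
$u(X\cup X')+u(X\cap X')\le u(X)+u(X')$ for all $X,X'$. Equivalently, the
increment $u(X+e)-u(X)$ does not increase as $X\not\ni e$ grows. A \emph{matroid
rank function} is a submodular function $r$ with $r(\emptyset)=0$ whose
increments all lie in $\{0,1\}$. The \emph{independence oracle} of the matroid is
the indicator function of $\{X\mid r(X)=|X|\}$; see~\cite{Ox}.

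A \emph{valuation} is a monotone function that vanishes on $\emptyset$. It is
\emph{gross substitutes} if raising the prices of some items never forces a buyer
with quasi-linear utility to give up an item whose price is unchanged~\cite{KC}.
We need only two facts about this class: it contains every matroid rank
function~\cite{Mur}, and all its members are submodular~\cite{GS}.

\subsection{The Computational Challenges}
The \emph{distance} between two functions on $2^E$ is the fraction of sets on
which they differ. A function is \emph{$\varepsilon$-far} from a class if its
distance to every member exceeds $\varepsilon$. An \emph{$\varepsilon$-tester}
for the class is a randomised algorithm that queries values of a function,
possibly adaptively. It must accept members, and reject $\varepsilon$-far
functions, each with probability at least $2/3$. We count only queries, and allow
unlimited computation.

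It suffices to construct hard instances for a suitably dense sequence of ground
set sizes, as we can pad a function with elements that it ignores.

\begin{observation}\label{obs:pad}
Padding a function on $2^E$ preserves matroid rank functions and independence
oracles. It does not decrease the distance to the monotone submodular functions,
and it decreases the distance to the independence oracles by at most $2^{-|E|}$.
\end{observation}
\begin{proof}
The new elements are loops in the first case and coloops in the second. If a
function $u$ is at distance $\delta$ from the padded function, then for some set
$Y$ of new elements, $X\mapsto u(X\cup Y)$ is at distance at most $\delta$ from
the original. This restriction is monotone submodular if $u$ is. If $u$ is an
independence oracle, then the restriction is either an independence oracle or
identically zero. In the latter case it differs in one value from the oracle of a
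matroid of rank~0.
\end{proof}

\section{Building Matroids from Islands}\label{sec:matroids}
All parameters are functions of an integer $t$. We assume throughout that $t$ is
sufficiently large, and asymptotic notation refers to $t\to\infty$. There are two
regimes. The \emph{thick} one is used for rank functions and the \emph{thin} one
for independence oracles.
\[
\begin{array}{l|cccc}
 & L & \rho & k & R\\ \hline
\text{thick} & t & 2t^4+1 & t^6\lceil\ln t\rceil^3 & k\\
\text{thin} & 1 & 1 & \lceil 2^{15\sqrt t}\rceil & t^3
\end{array}
\]
In both regimes we set
\begin{gather*}
m=2\rho-1,\qquad \tau=\Big\lceil\frac{4k}{\log k}\Big\rceil,\qquad
\kappa=\Big\lceil Lk\Big(\frac12+\frac1t\Big)\Big\rceil+R,\qquad
s=\frac{\kappa+4\tau}{L},\\
N=\lfloor 10^{-10}\,2^t/R\rfloor,\qquad
\lambda=NR\,2^{-t}=(1-o(1))\,10^{-10}.
\end{gather*}

\begin{observation}\label{obs:param}
In both regimes, $k$ and $R$ are $2^{o(t)}$, and we have $k\ge t^6$,
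$\tau=o(k)$, $s\le0.51k$ and $NR(s/k)^t\le k^{1/4}$.
\end{observation}
\begin{proof}
Only the last two claims need a calculation. Note that
$NR(s/k)^t=\lambda(2s/k)^t$. In the thick regime, $2s/k=1+(4+o(1))/t$. In the
thin regime, $2s/k=1+(32+o(1))/\log k$ and $t\le(\log k)^2/225$, so
$(2s/k)^t\le k^{0.21}$.
\end{proof}

\subsection{Blocks and Islands}
The ground set $E$ is the disjoint union of $k$ \emph{blocks} $B_1,\ldots,B_k$ of
size $m$ and a set $Z$ of $R$ \emph{outputs}. We identify blocks with their
indices. For $X\subseteq E$, let $x_i=|X\cap B_i|$ and define
\[
\varphi(X)=\sum_{i\in[k]}\min(x_i,\rho)+|X\cap Z|,\qquad
b(X)=\sum_{i\in[k]}\min(x_i,\rho-L).
\]
The rank function $\varphi$ is the background into which we place islands. The
\emph{cost} of block $i$ at $X$ is
\[
c_X(i)=L-\big(\min(x_i,\rho)-\min(x_i,\rho-L)\big)\in\{0,\ldots,L\},
\]
and $c_X(D)=\sum_{i\in D}c_X(i)$ for $D\subseteq[k]$. Thus
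\begin{equation}\label{eq:excess}
\varphi(X)-b(X)=\sum_{i\in[k]}\big(L-c_X(i)\big)+|X\cap Z|.
\end{equation}
Let $O(X)=\{i\mid c_X(i)=0\}$ and $O^+(X)=\{i\mid c_X(i)<L\}$. We call the blocks
in $O(X)$ \emph{full}; they are the blocks with $x_i\ge\rho$. For uniform $X$,
the blocks are full independently with probability $1/2$. In the thin regime,
$\varphi(X)=|X|$, $b(X)=0$ and $O^+(X)=O(X)$.

\begin{definition}
An \emph{island system} has one \emph{island} for every pair
$(g,z)\in[N]\times Z$. This island belongs to \emph{group} $g$, has \emph{output}
$z$, and has an \emph{address} $C_{g,z}\in[k]^t$. It \emph{lies in}
$S\subseteq[k]$ if all $t$ entries of its address belong to $S$. We consider two
distributions on systems.
\begin{itemize}
\item In a \emph{scattered} system, all addresses are independent and uniform.
\item In a \emph{clustered} system, each group draws a \emph{seed}, which is a
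$t\times100$ array of uniform elements of $[k]$. For every $z$ and $j\in[t]$, the
$j$-th entry of $C_{g,z}$ is copied from a uniform position in the $j$-th row of
the seed of $g$. All these choices are independent.
\end{itemize}
\end{definition}

Under both distributions, groups are independent and each single address is
uniform. In a clustered system, suppose we condition on one address of a group.
The entries of a second address of that group are then independent. Each repeats
the corresponding entry of the first with probability $1/100$, and is otherwise
uniform.

\subsection{The Rank Function}
For a set $J$ of islands, let $A(J)$ be the set of blocks that occur in their
addresses, and let $Z(J)$ be the set of their outputs. Every island in $J$ may
lower the rank by one, provided that we pay for whatever $X$ lacks. Formally, let
\[
\gain_X(J)=|J|-c_X(A(J))-|Z(J)\setminus X|,\qquad
\varphi_J(X)=\varphi(X)-\gain_X(J),
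\]
and
\begin{equation}\label{eq:rank}
r(X)=\min\Big\{\,b(X)+\kappa,\ \min_{|J|\le\tau}\varphi_J(X)\Big\}.
\end{equation}
The term $b+\kappa$ takes over on sets that would meet too many islands. It plays
the role of the boundary bids of~\cite{GLM}: it is independent of where the
islands are, and it keeps the instance valid.

\begin{definition}
An island system is \emph{sparse} if the following hold.
\begin{description}
\item[(S1)] At most $\tau$ islands lie in any $S\subseteq[k]$ with $|S|\le s$.
\item[(S2)] For any $D\subseteq[k]$ with $|D|\le\tau$, at most $|D|/2$ islands
have $t/100$ or more entries in $D$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:sparse}
A scattered system is sparse with probability $1-o(1)$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:param}, a fixed $S$ violates (S1) with probability at
most $(ek^{1/4}/\tau)^\tau\le k^{-\tau/2}\le2^{-2k}$, and there are at most $2^k$
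sets $S$. Next fix $D$ of size $d$ with $1\le d\le\tau$. As $\tau=o(k)$, the
expected number of islands counted in (S2) is at most
$NR\cdot2^t(\tau/k)^{t/100}\le2^{-t}$. So $D$ violates (S2) with probability at
most $2^{-td/2}$, and $\sum_{d\ge1}k^d2^{-td/2}=o(1)$.
\end{proof}

\begin{theorem}\label{thm:matroid}
If the system is sparse, then $r$ is a matroid rank function. Moreover,
$r(X+z)=r(X)$ whenever an island with output $z$ lies in $O(X)$.
\end{theorem}
\begin{proof}
Let $\psi_0(U)=\min(|U|,\rho)$ and $\psi_1(U)=\min(|U|,\rho-L)+L$. Then
\begin{equation}\label{eq:expand}
\varphi_J(X)=\sum_{i\in A(J)}\psi_1(X\cap B_i)+\sum_{i\notin A(J)}\psi_0(X\cap B_i)
+|(X\cap Z)\cup Z(J)|-|J|.
\end{equation}
It follows that $\varphi_J-b$ is monotone and at least $L|A(J)|-|J|$. If
$\tau<|J|\le2\tau$, then $|A(J)|>s$ by (S1), so
$\varphi_J-b\ge Ls-2\tau\ge\kappa$. Hence
\begin{equation}\label{eq:double}
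r\le\varphi_J\quad\text{for all $J$ with }|J|\le2\tau.
\end{equation}
If $|J|\le\tau$, then $|A(J)|\ge|J|$. This is clear when $|A(J)|>\tau$, and
follows from (S2) otherwise. Thus $\varphi_J(\emptyset)\ge0$, with equality for
$J=\emptyset$, and so $r(\emptyset)=0$. All functions in the
minimum~\eqref{eq:rank} are integral and have increments in $\{0,1\}$, so the
same holds for $r$.

To prove submodularity, we first show that
\begin{equation}\label{eq:uncross}
\varphi_{J\cup J'}(X\cup X')+\varphi_{J\cap J'}(X\cap X')
\le\varphi_J(X)+\varphi_{J'}(X').
\end{equation}
The last two terms of~\eqref{eq:expand} satisfy this inequality, being a coverage
function and an additive function of $(X,J)$. For the blocks, note that
$A(J\cup J')=A(J)\cup A(J')$ and $A(J\cap J')\subseteq A(J)\cap A(J')$. As
$\psi_0\le\psi_1$, we may treat this inclusion as an equality. A block in both or
neither of $A(J)$ and $A(J')$ is handled by the submodularity of $\psi_1$ or
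$\psi_0$. For a block $i$ in $A(J)$ only, put $U=X\cap B_i$ and $U'=X'\cap B_i$.
Since $\psi_1$ is submodular and $\psi_1-\psi_0$ is non-increasing,
\[
\psi_1(U\cup U')-\psi_1(U)\le\psi_1(U')-\psi_1(U\cap U')
\le\psi_0(U')-\psi_0(U\cap U'),
\]
as required. Blocks in $A(J')$ only are symmetric.

Now fix $X$ and $X'$. If both minima in~\eqref{eq:rank} are attained by sets of
islands, the submodular inequality for $r$ follows from~\eqref{eq:uncross}
and~\eqref{eq:double}. If both are attained by $b+\kappa$, it follows from the
submodularity of $b$. Otherwise, say $r(X)=b(X)+\kappa$ and
$r(X')=\varphi_J(X')$. As $\varphi_J-b$ is monotone,
\[
r(X\cup X')-r(X)\le b(X\cup X')-b(X)\le b(X')-b(X\cap X')
\le\varphi_J(X')-\varphi_J(X\cap X')\le r(X')-r(X\cap X').
\]

For the last claim, it suffices to show $r(X+z)\le r(X)$ when $z\notin X$. This
is clear if $r(X)=b(X)+\kappa$, so let $r(X)=\varphi_J(X)$. If $z\in Z(J)$, then
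$\varphi_J(X+z)=\varphi_J(X)$. Otherwise, adding the given island to $J$ yields a
set $J'$ with $\varphi_{J'}(X+z)=\varphi_J(X)$, and we apply~\eqref{eq:double}.
\end{proof}

\subsection{The Rank of a Random Set}
We call $X$ \emph{balanced} if $|O^+(X)|\le k(\frac12+\frac1t)$. A uniform $X$ is
balanced with probability $1-o(1)$. Indeed, every value of $x_i$ has probability
at most $1/\sqrt m$. So a block belongs to $O^+(X)$ with probability at most
$\frac12+(L-1)/\sqrt m\le\frac12+\frac1{2t}$, and Hoeffding's inequality applies.
The next lemma says that a balanced set is rarely affected by distant islands.

\begin{lemma}\label{lem:typical}
Fix a balanced set $X$ and draw a scattered system. With probability $1-o(1)$,
uniformly in $X$, we have $r(X)=\varphi_J(X)$ for a set $J$ of islands that all
lie in $O^+(X)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:excess}, $\varphi(X)\le b(X)+\kappa$. Hence $r(X)=\varphi_J(X)$,
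where $J$ is a smallest maximiser of $\gain_X$ among sets of at most $\tau$
islands. Suppose that $D=A(J)\setminus O^+(X)$ has size $d\ge1$, and let $J_1$
consist of the islands of $J$ with an entry in $D$. Every block of $D$ costs
$L\ge1$. By the choice of $J$, we have $|J_1|>Ld$, as otherwise we could remove
$J_1$. Likewise, every block of $D$ occurs in at least two islands of $J_1$, as
otherwise we could remove the only one. So more than $d$ islands lie in
$O^+(X)\cup D$ and have at least $2d$ entries in $D$ altogether. Also $d<\tau/L$,
which gives $|O^+(X)\cup D|\le s$. We bound the probability that such a set $D$
exists.

\textbf{Case I:} $d\le k/t$. Let $\theta=k/(dt)\ge1$. Give an island with $h$
entries in $D$ the weight $\theta^h$ if it lies in $O^+(X)\cup D$, and weight $0$
otherwise. The expected total weight is
$NR\big((|O^+(X)|+\theta d)/k\big)^t\le\lambda e^4\le1$. The weights in $J_1$ have
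product at least $\theta^{2d}$. By independence and Markov's inequality, a
suitable $J_1$ exists with probability at most
$\theta^{-2d}\sum_{j>d}1/j!\le\theta^{-2d}/d!$. Summing over the at most $k^d/d!$
sets $D$ gives at most $(e^2t^2/k)^d$.

\textbf{Case II:} $d>k/t$. By Observation~\ref{obs:param}, the probability that
$d$ islands lie in $O^+(X)\cup D$ is at most $k^{d/4}/d!$. Summing over $D$ gives
at most $(e^2k^{5/4}/d^2)^d\le(e^2t^2k^{-3/4})^d$.

As $k\ge t^6$, these bounds sum to $o(1)$ over all $d\ge1$.
\end{proof}

\section{Simulating a Rank Oracle with Probes}\label{sec:probes}
We cannot use~\eqref{eq:rank} as the oracle of a clustered system, since the
minimum ranges over all islands and would detect the clusters. Instead we give a
procedure that looks at few islands and is correct for sparse systems. Running it
on a clustered system will define our invalid oracle.

\begin{definition}
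A \emph{probe} at a set $S\subseteq[k]$ with $|S|\le s$ returns the group, output
and address of every island with fewer than $t/100$ entries outside $S$.
\end{definition}

\subsection{The Algorithm}
Algorithm~\ref{alg:rank} starts from the full blocks, and adds further blocks for
as long as the islands it has seen repay half of their cost. It makes at most
$k+1$ probes. For any system, we let $f(X)$ be the integer in $[0,|X|]$ nearest to
its output.

\begin{algorithm}[t]
\caption{Computing the Rank of $X$}\label{alg:rank}
\begin{algorithmic}[1]
\IF{$\varphi(X)-b(X)\ge\kappa+\tau$}
  \RETURN $b(X)+\kappa$.
\ENDIF
\STATE Let $S=O(X)$.
\WHILE{$|S|\le s$}
  \STATE Probe $S$.
  \IF{there is a non-empty $D\subseteq[k]\setminus S$ with $c_X(D)\le\tau$ such
  that at least $c_X(D)/2$ of the returned islands lie in $S\cup D$ but not in $S$}
    \STATE Add the lexicographically first such $D$ to $S$.
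  \ELSE
    \RETURN the value of~\eqref{eq:rank} with $J$ restricted to islands that lie
    in $S$.\label{step:return}
  \ENDIF
\ENDWHILE
\RETURN $0$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
If the system is sparse, then $f=r$.
\end{theorem}
\begin{proof}
Every gain in~\eqref{eq:rank} is at most $\tau$, so the first return statement is
correct. Assume now that $\varphi(X)-b(X)<\kappa+\tau$. By~\eqref{eq:excess},
every $S\subseteq[k]$ satisfies
\begin{equation}\label{eq:size}
L|S|\le\kappa+\tau+c_X(S).
\end{equation}
The algorithm maintains that $c_X(S)$ is at most twice the number of islands that
lie in $S$. We claim that it also maintains $|S|\le s$. Initially $c_X(S)=0$,
and~\eqref{eq:size} applies. If $|S|\le s$, then $c_X(S)\le2\tau$ by (S1). So
$c_X(S\cup D)\le3\tau$ after the next addition, and~\eqref{eq:size} gives
$L|S\cup D|\le\kappa+4\tau=Ls$. Hence the algorithm ends in
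Step~\ref{step:return}.

Let $S$ be the final set, and let $J$ be a smallest maximiser of $\gain_X$ among
sets of at most $\tau$ islands. Suppose that $D=A(J)\setminus S$ is non-empty, and
let $J_1$ consist of the islands of $J$ that do not lie in $S$. Removing $J_1$
must lower the gain, so $|J_1|>c_X(D)$. Every block outside $S$ costs at least
$1$, whence $|D|\le c_X(D)<\tau$. An island of $J_1$ that the last probe did not
return has at least $t/100$ entries in $D$. By (S2), there are at most
$c_X(D)/2$ such islands. So more than $c_X(D)/2$ islands of $J_1$ were returned,
and the algorithm would have enlarged $S$. This contradiction shows that all
islands of $J$ lie in $S$.
\end{proof}

\subsection{Hiding the Clusters}
\begin{lemma}\label{lem:hide}
For any randomised algorithm that makes at most $Q=2^{t/15}$ adaptive probes, the
probabilities of accepting a scattered system and a clustered system differ by
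$o(1)$.
\end{lemma}
\begin{proof}
Fix $S$ with $|S|\le s\le0.51k$. Under either distribution, and even if we
condition on one other address of the same group, the entries of an address are
independent and each belongs to $S$ with probability at most $0.52$. By
Hoeffding's inequality, a probe at $S$ returns the island with probability at
most $\exp(-2\cdot0.47^2\,t)\le p$, where $p=2^{-0.6t}$.

We change the groups from scattered to clustered one at a time. Consider the step
that changes group $g$, and fix all other groups and the algorithm's coins. For
$I\subseteq Z$, let $\alpha(I)\in\{0,1\}$ be the result of the run in which the
probes ignore the islands of $g$ with outputs outside $I$. We cut off every run
after $Q$ probes. Say that $z$ is \emph{found} if island $(g,z)$ would be returned
by some probe of the run for $\emptyset$. A \emph{collision} is a pair $z\ne z'$
such that $z$ is found, and island $(g,z')$ would be returned by some probe of
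the run for $\emptyset$ or of the run for $\{z\}$. The probes of these two runs
depend only on $C_{g,z}$. So under either distribution, there is a collision with
probability at most $R^2\cdot Qp\cdot2Qp$.

If there is no collision, then
\begin{equation}\label{eq:linear}
\alpha(Z)=\alpha(\emptyset)+\sum_{z\in Z}\big(\alpha(\{z\})-\alpha(\emptyset)\big).
\end{equation}
Indeed, if nothing is found, then all runs coincide. If $z$ is found, then the run
for $Z$ coincides with the run for $\{z\}$, and the runs for the other singletons
coincide with the run for $\emptyset$. The two sides of~\eqref{eq:linear} never
differ by more than $R$. The right-hand side has the same expectation under both
distributions, as each of its terms depends on at most one address. Hence the
step changes the acceptance probability by at most $4R^3Q^2p^2$. As $N\le2^t$,
the total change is at most $4R^3\,2^{2t/15-t/5}=o(1)$.
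\end{proof}

\section{Lower Bounds}\label{sec:lower}
It remains to show that a clustered system gives an oracle that is far from
valid. We never analyse Algorithm~\ref{alg:rank} on such a system. Instead we use
Lemma~\ref{lem:hide} to carry over local properties from scattered systems.

\subsection{Typical Clustered Systems}
\begin{definition}
A set $X$ is \emph{regular} for a system if it is balanced and satisfies the
following.
\begin{description}
\item[(R1)] If an island with output $z$ lies in $O(X)$, then $f(X+z)=f(X)$.
\item[(R2)] If no island lies in $O^+(X)$, or if exactly one does and its output
is not in $X$, then $f(X)=\varphi(X)$.
\end{description}
\end{definition}

Let $K(X)$ be the number of islands that lie in $O(X)$.

\begin{lemma}\label{lem:nice}
With probability at least $0.97$, a clustered system has the following
properties, in which $X$ is a uniform subset of $E$.
\begin{description}
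\item[(T1)] $\Pr[X\text{ is not regular}]\le\lambda^2$.
\item[(T2)] $\Pr[X\text{ is balanced and some island lies in }O^+(X)]\le800\lambda$.
\item[(T3)] $\Ex[K(X)(K(X)-1)]\le200\lambda^2$.
\item[(T4)] Every block occurs in the seeds of at most $200tN/k$ groups.
\end{description}
We call such a system \emph{typical}.
\end{lemma}
\begin{proof}
For a scattered system, a uniform $X$ is regular with probability $1-o(1)$. This
follows from Lemmas~\ref{lem:sparse} and~\ref{lem:typical} and
Theorems~\ref{thm:matroid} and~\ref{thm:algorithm}, because an island whose output
is not in $X$ cannot have positive gain on its own. Regularity can be decided by
one probe at $O^+(X)$ and at most $R+1$ evaluations of $f$, which is $2^{o(t)}$
probes in total. By Lemma~\ref{lem:hide}, $X$ is also regular with probability
$1-o(1)$ for a clustered system. So (T1) fails with probability $o(1)$.

Averaged over the system, the probability in (T2) is at most
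$\lambda(1+2/t)^t<8\lambda$. So (T2) fails with probability at most $0.01$.

For (T3), let $\beta=|O(X)|/k$. Counting pairs of islands from different groups
and from the same group separately, the average of $K(K-1)$ over the system and
$X$ is at most
\[
\lambda^2\,\Ex\big[(2\beta)^{2t}\big]
+\lambda R\,\Ex\big[(2\beta)^t(\beta+0.01)^t\big].
\]
We have $2\beta\le e^{2\beta-1}$ and $\beta+0.01\le0.51\,e^{(2\beta-1)/1.02}$.
Moreover, $\Ex[e^{j(2\beta-1)}]\le e^{j^2/(2k)}=1+o(1)$ for $0\le j\le2t$. As
$R\cdot0.51^t=o(1)$, the average is at most $(1+o(1))\lambda^2$. So (T3) fails
with probability at most $0.01$.

Finally, a block occurs in each seed independently with probability at most
$100t/k$, and $N=2^{t-o(t)}$. By Chernoff's bound, (T4) fails with probability
$o(1)$.
\end{proof}

\subsection{Filling a Seed}
Fix a typical system and consider the following experiment. Draw a uniform set
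$X\subseteq E$ and a uniform group $g$. For every block $i$, define a set
$X_i^+\supseteq X\cap B_i$ as follows. If $x_i\ge\rho$, it is $X\cap B_i$.
Otherwise, we add uniformly chosen elements of $B_i$ until the size is $m-x_i$.
By the symmetry of the binomial distribution, $X_i^+$ is uniform among the
subsets of $B_i$ with at least $\rho$ elements. To \emph{fill} block $i$ is to
add $X_i^+$ to $X$.

Let $X^*$ be obtained from $X$ by filling all blocks in the seed of $g$. For
$z\in Z$, let $X_z$ be obtained from $X$ by filling only the blocks in $C_{g,z}$.
Thus $X\subseteq X_z\subseteq X^*$. Finally, let $W$ contain each element of
$Z\setminus X$ independently with probability $1/\sqrt R$, and put $Y=X\cup W$.

The set $X^*$ is of a very rare kind, and a correction of $f$ can afford to change
all such sets. The sets $Y$ and $X_z$, however, are spread out, and they force
the value at $X^*$ to be large.

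\begin{lemma}\label{lem:spread}
Let $z\in Z$ be uniform and condition on $z\in W$. For every family $\bad$ of
subsets of $E$, the following hold.
\begin{description}
\item[(a)] Each of the events $Y\in\bad$ and $Y-z\in\bad$ has probability at most
$\sqrt{2e\,\mu(\bad)}$.
\item[(b)] Each of the events `$X_z\in\bad$ or $K(X_z)\ge2$' and $X_z+z\in\bad$
has probability at most $2\mu(\bad)/\lambda+400\lambda$.
\end{description}
\end{lemma}
\begin{proof}
Given $z$, the other elements belong to $Y$ independently. Outputs do so with
probability $(1+R^{-1/2})/2$, and all remaining elements with probability $1/2$.
So the densities of $Y$ and $Y-z$ with respect to the uniform distribution have
second moment at most $2(1+1/R)^R\le2e$. The Cauchy--Schwarz inequality gives~(a).

Given $g$ and $z$, the set $X_z$ is uniform among the sets $U$ such that
$z\notin U$ and island $(g,z)$ lies in $O(U)$. Its density is at most $2^{t+1}$ on
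these sets. Averaging over $g$ and $z$, its density at any $U$ is at most
$2^{t+1}K(U)/(NR)=2K(U)/\lambda$. The same bound holds for $X_z+z$. On the union
of $\bad$ and $\{U\mid K(U)\ge2\}$ we have $K\le\mathbf{1}_{\bad}+K(K-1)$, so (b)
follows from (T3).
\end{proof}

\begin{lemma}\label{lem:force}
Let $u$ be monotone and submodular. Let $\bad$ be a family with
$\mu(\bad)\le2\lambda^2$ that contains all sets that are not regular. Suppose that
for all $U\notin\bad$:
\begin{description}
\item[(i)] if no island lies in $O^+(U)$, then $u(U)=\varphi(U)$;
\item[(ii)] if exactly one island lies in $O(U)$, its output $z$ is not in $U$,
and $U+z\notin\bad$, then $u(U+z)=u(U)$.
\end{description}
Then $\good=\{U\mid u(U)=\varphi(U)\}$ has $\mu(\good)\ge1-801\lambda$, and
$u(X^*)-u(X)\ge\sqrt R/4$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
The first claim follows from (i) and (T2). Call $z\in W$ \emph{useful} if
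\[
u(Y)-u(Y-z)=1\qquad\text{and}\qquad u(X_z+z)=u(X_z).
\]
The first equation holds if $Y,Y-z\in\good$. By (ii), the second holds if
$X_z,X_z+z\notin\bad$ and $K(X_z)=1$. By Lemma~\ref{lem:spread}, a uniform $z$
conditioned on $z\in W$ fails to be useful with probability at most
$2\sqrt{2e\cdot801\lambda}+808\lambda<0.01$. As $\Ex|W|=\sqrt R/2$, the expected
number of elements of $W$ that are not useful is at most $\sqrt R/200$. This
number exceeds $\sqrt R/10$ with probability at most $0.05$, and
$|W|\ge0.4\sqrt R$ with probability $1-o(1)$. So with probability at least $0.9$,
the set $G$ of useful outputs has at least $\sqrt R/4$ elements.

Add the elements of $G$ to $X$ one at a time. Each $z$ is added to a subset of
$Y-z$, so $u(X\cup G)\ge u(X)+|G|$ by submodularity. Now add them to $X^*$
instead. Each $z$ is added to a superset of $X_z$, so $u(X^*\cup G)\le u(X^*)$. By
monotonicity, $u(X^*)\ge u(X\cup G)\ge u(X)+|G|$.
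\end{proof}

\subsection{A Lower Bound for Rank Functions and Gross Substitutes}
We now work in the thick regime, where $|E|=k(m+1)=\Theta(t^{10}\log^3t)$.

\begin{lemma}\label{lem:far}
For a typical system, $f$ is $\lambda^2$-far from the monotone submodular
functions.
\end{lemma}

The set $X^*\setminus X$ is much smaller than $\sqrt R$ on average. So
Lemma~\ref{lem:force} immediately rules out a nearby function with increments at
most~$1$. A general monotone submodular function may have large increments, and
the following lemma controls these.

\begin{lemma}\label{lem:chain}
Let $n=|E|$ and $w=\lceil\sqrt n\rceil$. Let $u$ be monotone and equal to
$\varphi$ on a family $\good$. Define $\Delta(X,e)=\min\{u(X+e)-u(X),w\}$ for
$X\in\good$, and $\Delta(X,e)=0$ otherwise. Then a uniform $X$ satisfies
$\Ex\sum_{e\notin X}\Delta(X,e)\le3n$.
\end{lemma}
\begin{proof}
Let $p_\ell=\binom n\ell2^{-n}$. Order $E$ uniformly at random as
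$e_1,\ldots,e_n$, and let $U_\ell=\{e_1,\ldots,e_\ell\}$. The expectation is at
most $n\,\Ex\sum_{\ell<n}p_\ell\,\Delta(U_\ell,e_{\ell+1})$. We bound this sum for
each order.

If $U_\ell\in\good$, let $\ell'$ be the next index with $U_{\ell'}\in\good$, or
$\infty$ if there is none. As $u$ is monotone and $\varphi$ has increments at most
$1$, we have $\Delta(U_\ell,e_{\ell+1})\le\min\{\ell'-\ell,w\}$. Assign to $\ell$
the $\min\{\ell'-\ell,w\}$ consecutive integers starting at $\ell$. No integer is
assigned twice. Since $(p_\ell)$ is unimodal and at most $1/\sqrt n$, the sum is
at most
\[
\sum_{j\in\mathbb{Z}}\ \max_{j-w<\ell\le j}p_\ell\ \le\ 1+w\max_\ell p_\ell\ \le\ 3.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Suppose that a monotone submodular function $u$ is at distance at most
$\lambda^2$ from $f$. Let $\bad$ consist of the sets that are not regular and the
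sets on which $u\ne f$. By (T1), (R1) and (R2), Lemma~\ref{lem:force} applies.

By Hoeffding's inequality, with probability $1-o(1)$ we have
$m-2x_i\le\sqrt m\ln t$ for all $i$. Fix such an $X$, and let
$e\in B_i\setminus X$. For $e$ to belong to $X^*$, block $i$ must occur in the
seed of $g$, and $e$ must be one of the $m-2x_i$ elements added to it out of
$m-x_i\ge m/2$. By (T4), this has probability at most $400t\ln t/(k\sqrt m)$. Let
$\Sigma=\sum_{e\in X^*\setminus X}\Delta(X,e)$. By Lemma~\ref{lem:chain}, the sets
$X$ of this kind contribute at most
\[
\frac{400t\ln t}{k\sqrt m}\cdot3k(m+1)=O(t^3\ln t)=o(\sqrt R)
\]
to the expectation of $\Sigma$. Hence $\Sigma<\sqrt R/4$ with probability
$1-o(1)$.

Suppose that $\Sigma<\sqrt R/4$ and $X\in\good$. As $\sqrt R\le w$, no term of
$\Sigma$ is capped at $w$, and submodularity gives
$u(X^*)-u(X)\le\Sigma<\sqrt R/4$. This happens with probability at least
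$1-801\lambda-o(1)$, which contradicts Lemma~\ref{lem:force}.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $\varepsilon=10^{-21}$. Consider any class of functions on the subsets of an
$n$-element set that contains all matroid rank functions and consists of monotone
submodular functions. Every $\varepsilon$-tester for this class makes
$2^{\Omega(n^{1/10}/\log n)}$ queries. In particular, this holds for matroid rank
functions and for gross substitutes valuations.
\end{theorem}
\begin{proof}
Take the largest $t$ with $|E|\le n$, so that $t=\Omega(n^{1/10}/\log n)$, and pad
$f$ to $n$ elements using Observation~\ref{obs:pad}. Suppose that a tester makes
at most $2^{t/20}$ queries. Answering them with Algorithm~\ref{alg:rank} takes at
most $(k+1)2^{t/20}\le2^{t/15}$ probes.

For a scattered system, $f$ is a matroid rank function with probability $1-o(1)$,
by Lemma~\ref{lem:sparse} and Theorems~\ref{thm:matroid}
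and~\ref{thm:algorithm}. So the tester accepts with probability at least
$2/3-o(1)$. For a clustered system, it accepts with probability at most
$1/3+0.03$, by Lemmas~\ref{lem:nice} and~\ref{lem:far} and because
$\varepsilon<\lambda^2$. This contradicts Lemma~\ref{lem:hide}.
\end{proof}

\subsection{Lower Bounds for Independence Oracles}
In the thick regime almost every set is dependent, so the independence oracle is
nearly constant. The thin regime avoids this at the price of a larger ground set.

\begin{theorem}\label{thm:independence}
Let $\varepsilon=10^{-21}$. Every $\varepsilon$-tester for independence oracles of
matroids on $n$ elements makes $n^{\Omega(\log n)}$ queries.
\end{theorem}
\begin{proof}
In the thin regime, take the largest $t$ with $|E|=k+R\le n$. Then
$t=\Omega(\log^2n)$. Let $F$ be the indicator function of $\{X\mid f(X)=|X|\}$.
For a sparse system, $F$ is an independence oracle. We show that for a typical
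system, $F$ is $\lambda^2$-far from the independence oracles. As
$\varepsilon<\lambda^2-2^{-|E|}$, the argument for Theorem~\ref{thm:rank} then
gives a lower bound of $2^{t/20}$.

Suppose that the independence oracle of a matroid with rank function $u$ is at
distance at most $\lambda^2$ from $F$. Let $\bad$ consist of the sets that are not
regular and the sets on which these oracles differ. We check the conditions of
Lemma~\ref{lem:force}, recalling that $\varphi(U)=|U|$ and $O^+(U)=O(U)$. In both
(i) and (ii), property (R2) gives $F(U)=1$, so $u(U)=|U|$. In (ii), property (R1)
also gives $F(U+z)=0$. So $U+z$ is dependent and $u(U+z)=u(U)$.

Hence $u(X^*)-u(X)\ge t^{3/2}/4$ with positive probability. This is impossible,
since $u$ is a rank function and $|X^*\setminus X|\le100t$.
\end{proof}

For a smaller distance parameter, we can transfer the stronger bound of
Theorem~\ref{thm:rank}.

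\begin{corollary}\label{cor:small}
There is a constant $c>0$ such that every $(c/n)$-tester for independence oracles
of matroids on $n$ elements makes $2^{\Omega(n^{1/20}/\log n)}$ queries.
\end{corollary}
\begin{proof}
In the thick regime, take the largest $t$ for which $h=|E|$ satisfies
$h+4h^2\le n$. Let $E'$ be a set of $4h^2$ new elements and let $d=2h^2$. For
$X\subseteq E$ and $V\subseteq E'$, let $F(X\cup V)=1$ if $|X|+|V|\le f(X)+d$, and
$F(X\cup V)=0$ otherwise. One value of $F$ is determined by one value of $f$. If
$f$ is a matroid rank function, then $F$ is an independence oracle, namely that of
the union of this matroid with the uniform matroid of rank $d$ on
$E\cup E'$~\cite{Ox}.

Now let the system be typical, and suppose that $F$ is at distance $\delta$ from
the independence oracle of a matroid with rank function $r'$. Draw a uniform
$X\subseteq E$ and a uniform $d$-element set $V_0\subseteq E'$. Let $V$ be a
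uniform subset of $V_0$ of size $d-|X|+f(X)\in[d-h,d]$. If the two oracles agree on
$X\cup V$ and on $X\cup V+e$ for all $e\in V_0\setminus V$, then $X\cup V$ is a
maximal independent subset of $X\cup V_0$. In that case
$r'(X\cup V_0)-d=f(X)$.

Each size in $[d-h,d]$ accounts for an $\Omega(1/h)$ fraction of the subsets of
$E'$. So the oracles disagree on $X\cup V$ with probability $O(h\delta)$, and
likewise on $X\cup V+e$ for a uniform $e\in V_0\setminus V$. As
$|V_0\setminus V|\le h$, they disagree on one of the above sets with probability
$O(h^2\delta)$. Hence for some $V_0$, the monotone submodular function
$X\mapsto r'(X\cup V_0)-d$ is at distance $O(h^2\delta)$ from $f$.
Lemma~\ref{lem:far} gives $\delta=\Omega(1/h^2)=\Omega(1/n)$. We conclude as for
Theorem~\ref{thm:rank}, with $t=\Omega(n^{1/20}/\log n)$.
\end{proof}

\section{Conclusions}
Matroid rank functions, independence oracles and gross substitutes valuations
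cannot be tested with polynomially many queries, even at constant distance. The
obstruction is that a few elements cannot raise the rank by much, and an oracle
can violate this rule on a large scale without any small sample of its answers
showing it.

The exact query complexities remain open. Independence oracles are decreasing
Boolean functions, so learning them~\cite{BT} gives a tester with
$2^{O(\sqrt n\log n)}$ queries at constant distance. This is far above the bound
of Theorem~\ref{thm:independence}. For rank functions and gross substitutes
valuations, we do not know whether $2^{o(n)}$ queries suffice.

\begin{thebibliography}{99}
\bibitem{BH} M.-F. Balcan and N. J. A. Harvey. Submodular functions:
Learnability, structure, and optimization. \emph{SIAM J. Comput.} 47(3), 2018.
\bibitem{BelB} A. Belovs and E. Blais. A polynomial lower bound for testing
monotonicity. In \emph{STOC}, 2016.
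\bibitem{BB} E. Blais and A. Bommireddi. Testing submodularity and other
properties of valuation functions. In \emph{ITCS}, 2017. arXiv:1611.07879.
\bibitem{BT} N. H. Bshouty and C. Tamon. On the Fourier spectrum of monotone
functions. \emph{J. ACM} 43(4), 1996.
\bibitem{CH} D. Chakrabarty and Z. Huang. Recognizing coverage functions.
\emph{SIAM J. Discrete Math.} 29(3), 2015.
\bibitem{GLM} P. W. Goldberg, E. Lock and F. J. Marmolejo-Coss\'io. Learning
strong substitutes demand via queries. arXiv:2005.01496, 2020.
\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its
connection to learning and approximation. \emph{J. ACM} 45(4), 1998.
\bibitem{GR} O. Goldreich and D. Ron. Property testing in bounded degree graphs.
\emph{Algorithmica} 32(2), 2002.
\bibitem{GS} F. Gul and E. Stacchetti. Walrasian equilibrium with gross
substitutes. \emph{J. Econ. Theory} 87(1), 1999.
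\bibitem{Hel} T. Helgason. Aspects of the theory of hypermatroids. In
\emph{Hypergraph Seminar}, Lecture Notes in Mathematics 411. Springer, 1974.
\bibitem{JK} P. M. Jensen and B. Korte. Complexity of matroid property
algorithms. \emph{SIAM J. Comput.} 11(1), 1982.
\bibitem{KC} A. S. Kelso and V. P. Crawford. Job matching, coalition formation,
and gross substitutes. \emph{Econometrica} 50(6), 1982.
\bibitem{Mur} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{Ox} J. Oxley. \emph{Matroid Theory}, second edition. Oxford University
Press, 2011.
\bibitem{PY} D. Palit and Y. Yoshida. Submodularity is barely testable.
arXiv:2611.02374, 2026.
\bibitem{PRR} M. Parnas, D. Ron and R. Rubinfeld. On testing convexity and
submodularity. \emph{SIAM J. Comput.} 32(5), 2003.
\bibitem{RY} S. Raskhodnikova and G. Yaroslavtsev. Learning pseudo-Boolean
$k$-DNF and submodular functions. In \emph{SODA}, 2013.
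\bibitem{SV} C. Seshadhri and J. Vondr\'ak. Is submodularity testable?
\emph{Algorithmica} 69(1), 2014. arXiv:1008.0831.
\bibitem{Tal} M. Talagrand. How much are increasing sets positively correlated?
\emph{Combinatorica} 16(2), 1996.
\end{thebibliography}
\end{document}
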